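# Exactly when the cyclic bar construction computes the free loop space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ungheretti proved that the cyclic bar construction on the cochains of a space X is equivalent to the cochains on the cocyclic model of LX, provided X has finite type homology over a principal ideal domain. We prove that over any Noetherian ring k this holds if and only if every Hⁱ(X;k) is finitely generated. For connected X, finite generation is already forced by an equivalence of total complexes. We deduce a complete classification of the connected spaces for which the Jones map is an isomorphism, and the corresponding theorem for higher Hochschild homology.

## 1. Introduction

Throughout, $k$ is a nonzero commutative ring, and $S_*(X)$ and $S^*(X)$ are the normalized singular chains and cochains with coefficients in $k$. "Connected" means nonempty and path-connected.

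Ungheretti [U] constructs natural maps of cyclic complexes
$$
B^{\rm cyc}_\bullet S^*(X)\xleftarrow{\ \simeq\ }QB^{\rm cyc}_\bullet S^*(X)\xrightarrow{\ \kappa\ }S^*(\operatorname{Map}(S^1_\bullet,X)).
$$
His main theorem says that $\kappa$ is a levelwise quasi-isomorphism when $k$ is a principal ideal domain and each $H_i(X;k)$ is finitely generated. Composing with evaluation on loops gives the *Jones maps*
$$
J\colon HH_{-*}(S^*X)\to H^*(LX;k),\qquad J^{SO(2)}\colon HC^-_{-*}(S^*X)\to H^*_{SO(2)}(LX;k).
$$

### Previous results

The results on these maps that I know of give sufficient conditions.

* Jones [J], as completed by [U], proves that both maps are isomorphisms for simply connected spaces of finite type over a field. An $O(2)$-equivariant version is in [U2].
* Anderson [An], Patras–Thomas [PT] and Ginot–Tradler–Zeinalian [GTZ] treat $\operatorname{Map}(K,X)$ for $(\dim K)$-connected $X$.
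* Dwyer [Dw] shows that strong convergence of the Eilenberg–Moore spectral sequence is equivalent to nilpotence of the monodromy. For finite type spaces this allows a finite $p$-group as fundamental group in characteristic $p$; compare [BGS, Prop. 2.1]. Hess–Shipley [HS] use a nilpotence hypothesis for the homological version of Jones's theorem.
* Ayala–Francis [AF, Prop. 5.3], as quoted in [U], allow any ring and any nilpotent finite type space with finite $\pi_1$. This needs a restriction on the coefficients; see Example 6.1.

Rivera–Tolosa [RT] model the chains on $LX$ for all spaces. They use a different complex, which is not a quasi-isomorphism invariant of the cochain algebra, and their result does not decide when $J$ is an isomorphism. On the role of finiteness, Franz [Fr, footnote 2] remarks that some Künneth theorem appears to be required in cohomological statements of this kind.

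### New results

Consider the following conditions.

* **(Fin)** $H^i(X;k)$ is a finitely generated $k$-module for every $i$.
* **(Nil$_n$)** The groups $\pi_1X,\dots,\pi_nX$ are all trivial, or they are all finite $p$-groups for a prime $p$ that is nilpotent in $k$.

**Theorem A.** *Let $k$ be Noetherian and let $X$ be any space. The following are equivalent:*

1. *(Fin) holds.*
2. *$\kappa$ is a levelwise quasi-isomorphism of cyclic complexes.*
3. *$\kappa$ is a quasi-isomorphism in simplicial degree $1$.*

*If $X$ is connected, they are also equivalent to:*

4. *$\kappa$ induces a quasi-isomorphism of total complexes.*

**Theorem B.** *Let $k$ be Noetherian and let $X$ be any connected space. Then*
$$
J\text{ is an isomorphism}\iff J^{SO(2)}\text{ is an isomorphism}\iff \text{(Fin) and (Nil}_1\text{) hold}.
$$

For a finite CW complex $K$, let $K\otimes S^*(X)$ be the higher Hochschild complex, that is, the tensor in $E_\infty$-$k$-algebras. Let $J_K\colon K\otimes S^*(X)\to S^*(\operatorname{Map}(K,X))$ be the canonical map.

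**Theorem C.** *Let $k$ be Noetherian, let $X$ be any connected space, and let $n\ge1$. The following are equivalent:*

1. *$J_K$ is an equivalence for every finite complex $K$ of dimension at most $n$.*
2. *$J_K$ is an equivalence for the torus $K=\mathbb T^n$.*
3. *(Fin) and (Nil$_n$) hold.*

Theorems B and C also hold over **every** nonzero commutative ring when the integral homology groups of $X$ are finitely generated. In that case (Fin) is omitted from the statements.

The implication 1⇒2 of Theorem A strictly extends Ungheretti's theorem, even over principal ideal domains (Example 6.2). The main new step is 4⇒1, which says that a failure of the Künneth formula cannot cancel in the Hochschild complex. The Noetherian hypothesis cannot be dropped (Example 6.4). The arguments about homotopy groups adapt ideas of Dwyer and Chen.

## 2. The comparison maps

For a simplicial cochain complex $F_\bullet$, write $|F_\bullet|$ for the direct sum total complex, with $F_s^t$ in degree $t-s$. The filtration by the columns $s\le N$ is increasing, exhaustive and bounded below. Its spectral sequence therefore converges, and $|-|$ preserves levelwise quasi-isomorphisms.

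Put $C=S_*(X)$ and $P^\vee=\operatorname{Hom}_k(P,k)$. The Alexander–Whitney coalgebra structure on $C$ gives two cyclic complexes and a strict cyclic map
$$
\iota\colon\ \mathcal B_s(X)=(C^\vee)^{\otimes(s+1)}\longrightarrow\widehat{\mathcal B}_s(X)=(C^{\otimes(s+1)})^\vee .
$$
Here $\mathcal B=B^{\rm cyc}S^*(X)$.

Let $\Lambda$ be the cyclic category. The resolution in [U] is $QF(j)=\operatorname{hocolim}_{(i\to j)\in\Lambda^{\rm op}/j}F(i)$, computed by the bar construction. The inclusion $F(j)\to QF(j)$ at the identity of $j$ is a quasi-isomorphism. The next proposition is the dual of [U, Remark 1].

**Proposition 2.1.** *For all $X$ and $k$, one has $\kappa=\hat\kappa\circ Q\iota$, where $\hat\kappa\colon Q\widehat{\mathcal B}\to S^*(X^{\bullet+1})$ is a levelwise quasi-isomorphism of cyclic complexes.*

*Proof.* We recall Ungheretti's construction. By acyclic models, the complex of natural maps $S_*(Y)\to S_*(Y)^{\otimes r}$ has no homology in positive degrees, and its $H_0$ is detected on a point. Hence the duals of the iterated diagonals extend to a natural chain map
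$$
\Theta_Y\colon\operatorname{hocolim}_{\Lambda^{\rm op}}\widehat{\mathcal B}_\bullet(Y)\to S^*(Y).
$$
Indeed, extending over a string of $m$ morphisms amounts to choosing a primitive of a cycle of degree $m-1$ in that complex, and for $m=1$ this cycle vanishes on a point. This is equation $(\star)$ of [U]. The McClure–Smith operations chosen there are dual to chain operations and provide such primitives.

For $\alpha\colon i\to j$ in $\Lambda^{\rm op}$, let $\pi_\alpha\colon\widehat{\mathcal B}_i(X)\to\widehat{\mathcal B}_i(X^{j+1})$ be dual to $\bigotimes_{a\in S^1_i}(\mathrm{pr}_{\alpha(a)})_*$. Projections induce coalgebra maps, so the $\pi_\alpha$ form a natural transformation on $\Lambda^{\rm op}/j$. Composing with $\Theta_{X^{j+1}}$ defines $\hat\kappa_j$. Naturality of $\Theta$ makes $\hat\kappa$ cyclic, and its restriction along $Q\iota$ is the formula for $\kappa$ in [U].

On $\widehat{\mathcal B}_j\subset Q\widehat{\mathcal B}(j)$, the map $\hat\kappa$ is dual to the Alexander–Whitney map $S_*(X^{j+1})\to C^{\otimes(j+1)}$. That map is a chain homotopy equivalence. ∎

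For a cosimplicial space $Y^\bullet$, pull back along $\Delta^s\times\operatorname{Tot}Y^\bullet\to Y^s$ and take the slant product with $[\Delta^s]$. This gives the usual natural chain map [An, J]
$$
\psi\colon|S^*(Y^\bullet)|\to S^*(\operatorname{Tot}Y^\bullet).
$$
It is a quasi-isomorphism when $Y^\bullet$ is constant. For a finite simplicial set $K$ and $Y^s=X^{K_s}$, we call it $\psi_K$. Its target is then $S^*(\operatorname{Map}(K,X))$, where we also write $K$ for the realization.

By definition, $J$ is induced by $\psi_{S^1}\circ|\kappa|$. This composite is a map of complexes with homotopy coherent $SO(2)$-action (see [J], or [NS, Appendix B]). The map $J^{SO(2)}$ is obtained by taking homotopy fixed points.

## 3. Proof of Theorem A

For nonnegatively graded chain complexes $V_0,\dots,V_s$ of free $k$-modules, set
$$
Z(V_0,\dots,V_s)=\operatorname{Cone}\big(V_0^\vee\otimes\dots\otimes V_s^\vee\to(V_0\otimes\dots\otimes V_s)^\vee\big).
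$$
Cones are graded cohomologically: $\operatorname{Cone}(A\to B)^j=B^j\oplus A^{j+1}$. In each variable, $Z$ preserves chain homotopy equivalences and short exact sequences. It is acyclic if at most one $V_t$ has infinite rank. Write $\tau$ for the symmetry of $Z(V,V)$, with Koszul signs.

Let $Z_\bullet=\operatorname{Cone}(\iota)$, so that $Z_s=Z(C,\dots,C)$. By Proposition 2.1, conditions 2, 3 and 4 say respectively that all $Z_s$ are acyclic, that $Z_1$ is acyclic, and that $|Z_\bullet|$ is acyclic. In particular, 2 implies 3 and 4.

Suppose $k$ is an algebra over a principal ideal domain $R$. Choose free $R$-resolutions of length at most one of the modules $H_i(X;R)$, and tensor them with $k$ to get complexes $P_i$. There is a chain homotopy equivalence
$$
C\simeq\bigoplus_{i\ge0}\Sigma^iP_i. \tag{3.1}
$$
We choose $P_i$ of finite rank whenever $H_i(X;R)$ is finitely generated. For connected $X$, we take $P_0=k$ and make (3.1) respect the decomposition $C=k\oplus\bar C$ given by a base point and the augmentation.

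The sum (3.1) is finite in each degree. So $Z_s$ is equivalent to the direct sum of the complexes $Z(P_{i_0},\dots,P_{i_s})$, shifted up by $i_0+\dots+i_s$. In particular, if the integral homology groups of $X$ are finitely generated, then all $Z_s$ are acyclic over any ring.

For the rest of this section $k$ is Noetherian. Then every product $k^I$ is flat, and $k^I\otimes N=N^I$ for finitely generated $N$.

### 3.1. Sufficiency

Fix indices $i_0,\dots,i_s$, and put $P=P_{i_1}\otimes\dots\otimes P_{i_s}$ and $D=P_{i_0}^\vee$. For a bounded complex $Y$ of $k$-modules, let
$$
W(Y)=\operatorname{Cone}\big(P^\vee\otimes Y\to\operatorname{Hom}_k(P,Y)\big).
$$
This functor is exact and preserves quasi-isomorphisms. It is acyclic on finitely generated modules, hence on all $Y$ with finitely generated cohomology. Factoring the Künneth map through $D\otimes P^\vee$ gives an exact triangle
$$
D\otimes Z(P_{i_1},\dots,P_{i_s})\to Z(P_{i_0},\dots,P_{i_s})\to W(D). \tag{3.2}
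$$

Take $R=\mathbb Z$. If (Fin) holds, then $D$ has finitely generated cohomology, so $W(D)$ is acyclic. Since $D$ is a bounded complex of flat modules, induction on $s$ proves 1⇒2.

### 3.2. An obstruction that cannot cancel

If $k$ is a domain, write $\mathbb K$ for its fraction field and $(-)_{\mathbb K}=-\otimes_k\mathbb K$.

**Lemma 3.1.** *Let $k$ be a domain and suppose $P_i$ has finite rank for $i<n$. Suppose that an integer $c$ satisfies:*

* *(α) $H^j(Z(P_{i_0},\dots,P_{i_s}))_{\mathbb K}=0$ for $j<c$ and all indices;*
* *(β) for each sign, $H^c(Z(P_n,P_n))_{\mathbb K}$ contains an element $z\neq0$ with $\tau z=\pm z$.*

*Then $Z_1$ is not acyclic. If $X$ is connected, the lowest nonzero cohomology group of $|Z_\bullet|_{\mathbb K}$ is in degree exactly $2n-2+c$.*

*Proof.* The first claim follows from (β) and (3.1).

Let $X$ be connected. Then $P_0=k$, so (β) forces $n\ge1$. The normalization of $Z_\bullet$ has $s$-th column $Z(C,\bar C,\dots,\bar C)$. The $E^1$-page of the column filtration is therefore the sum of the groups
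$$
H^j(Z(P_{i_0},\dots,P_{i_s}))_{\mathbb K},\qquad i_0\ge0,\quad i_1,\dots,i_s\ge1,
$$
placed in total degree $j+i_0+\sum_{t\ge1}(i_t-1)$. For such a group to be nonzero, we need $j\ge c$ and at least two indices $\ge n$. So $E^1$ vanishes in total degrees below $2n-2+c$. It also vanishes in the column $s=0$.

Consider the summand with $s=2$, indices $(0,n,n)$ and $j=c$. It has total degree $2n-2+c$. The three faces of $1\otimes a\otimes b$ are
$$
a\otimes b,\qquad 1\otimes ab,\qquad(-1)^{|a||b|}b\otimes a .
$$
The counit identities give the corresponding formulas on $\widehat{\mathcal B}$. Thus on $Z(k,\bar C,\bar C)=Z(\bar C,\bar C)$, the face $d_0$ is the identity, $d_2$ is the symmetry, and $d_1$ factors through the acyclic complex $Z(k,C)$.

On our summand the first differential is therefore $1+(-1)^n\tau$, up to an overall sign. By (β) it kills a nonzero class. All later differentials on this class land in columns $s\le0$, so they vanish. No differential can hit the class, because $E^1$ is zero in lower total degrees. Hence it survives. ∎

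### 3.3. Fields

Let $k=R$ be a field and take $P_i=H_i(X;k)$, concentrated in degree zero. Suppose (Fin) fails, and let $V=P_n$ be the first infinite-dimensional homology group.

The maps $V_0^\vee\otimes\dots\otimes V_s^\vee\to(V_0\otimes\dots\otimes V_s)^\vee$ are injective for vector spaces, so (α) holds with $c=0$.

The group $H^0Z(V,V)$ consists of bilinear forms on $V$ modulo forms of finite rank. Write a basis of $V$ as $\{e_a,f_a\}_{a\in A}$ with $A$ infinite. Define a form $b$ by $b(e_a,f_a)=1$ and $b(f_a,e_a)=\pm1$, with all other values on pairs of basis vectors zero. It has infinite rank, which proves (β).

By Lemma 3.1, conditions 3 and 4 fail. This proves Theorem A over fields.

### 3.4. Reduction to one remaining case

Assume condition 3, or assume that $X$ is connected and condition 4 holds. We must prove (Fin).

*The assumption passes to every nonzero quotient $k/\mathfrak a$.* A nonnegative complex of free abelian groups is a direct sum of two-term complexes, one starting in each degree. So $(C^{\otimes r})^\vee$ is a direct sum of two-term complexes of flat modules, and hence is K-flat. It follows that each $Z_s$ and $|Z_\bullet|$ are K-flat. An acyclic K-flat complex stays acyclic after tensoring with any module. Since $k^I\otimes k/\mathfrak a=(k/\mathfrak a)^I$, the complex $Z_\bullet\otimes k/\mathfrak a$ is the corresponding cone over $k/\mathfrak a$.

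The module $k$ has a finite filtration with quotients $k/\mathfrak p$, where $\mathfrak p$ is prime. By the long exact coefficient sequences, it suffices to prove (Fin) over these rings. So **assume $k$ is a domain**. By §3.3, $X$ has degreewise finite-dimensional homology over $k/\mathfrak m$ for every maximal ideal $\mathfrak m$.

*Suppose $k$ contains a field.* Let $F$ be its prime field. Then each $H_i(X;F)$ is finite-dimensional, and $H^i(X;k)=\operatorname{Hom}_F(H_i(X;F),k)$ is finitely generated.

Otherwise $k$ has characteristic zero, and the set $\Pi$ of prime numbers that are not invertible in $k$ is nonempty. For $p\in\Pi$, all the groups $H_i(X;\mathbb F_p)$ are finite.

*Suppose $k$ is $p$-adically complete for some $p\in\Pi$.* The module $H^i(X;k)/p$ embeds in the finitely generated module $H^i(X;k/p)$. Choose cocycles $z_1,\dots,z_r$ that generate it. Every cocycle can be written as $z=\sum a_tz_t+db+pz'$, where $z'$ is again a cocycle. Iterate, and sum the resulting series in the $p$-adically complete modules $k$ and $S^{i-1}(X)$. This shows that the $z_t$ generate $H^i(X;k)$.

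### 3.5. The remaining case

Now $k$ is a Noetherian domain of characteristic zero, $\Pi\ne\emptyset$, and $k$ is not $p$-adically complete for any $p\in\Pi$. Use (3.1) with
$$
R=\mathbb Z[1/q:\ q\text{ prime},\ q\notin\Pi]\subset k,\qquad M_i=H_i(X;R).
$$
By universal coefficients, $M_i/p$ and the $p$-torsion subgroup $M_i[p]$ are finite for $p\in\Pi$.

It suffices to show that every $M_i$ is finitely generated over $R$. Suppose $M_n$ is the first that is not. We verify (α) and (β) with $c=1$. Lemma 3.1 then contradicts the assumption of §3.4.

**Proof of (α).** Fix $p\in\Pi$. Let $N$ be an $R$-module and suppose that $x_1,\dots,x_r$ generate $N/p$. Then evaluation at the $x_t$ is an injection
$$
\operatorname{Hom}_R(N,k)\hookrightarrow k^r. \tag{3.3}
$$
Indeed, the image $L$ of a homomorphism that kills the $x_t$ satisfies $L=pL$. So $L\subset\bigcap_jp^jk=0$, by Krull's intersection theorem.

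Use the notation of (3.2). By (3.3), $H^0(D)$ is finitely generated. Hence $W(D)\simeq W(E)[-1]$, where $E=H^1(D)$. The complex $W(E)$ lies in degrees $\ge-1$. Put $N=M_{i_1}\otimes_R\dots\otimes_RM_{i_s}$, so that $N/p$ is finite. Then $H^{-1}(W(E))_{\mathbb K}$ is the kernel of
$$
\operatorname{Hom}_R(N,k)_{\mathbb K}\otimes_{\mathbb K}E_{\mathbb K}\to\operatorname{Hom}_R(N,E)_{\mathbb K}.
$$
The composite of this map with evaluation into $E_{\mathbb K}^r$ is injective by (3.3). So $W(D)_{\mathbb K}$ has cohomology only in degrees $\ge1$. Since $D$ lies in degrees $\ge0$, induction on $s$ using (3.2) proves (α).

**Proof of (β).** We proceed in five steps.

*Step 1. There is a finitely generated $N\subset M_n$ such that $M_n/N$ has infinite torsion submodule.*

Suppose not. Then the saturation $N'$ of every finitely generated $N$ is finitely generated. As $M_n/N'$ is torsion-free, $N'/p$ embeds in $M_n/p$. So the rank of $N$ is at most $\dim_{\mathbb F_p}M_n/p$. Taking $N$ of maximal rank gives $M_n=N'$, a contradiction.

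Put $M=M_n/N$, and let $T$ be its torsion submodule. For an $R$-module $L$, write $P_L$ for a two-term free resolution tensored with $k$. We can choose an exact sequence $0\to P_N\to P_{M_n}\to P_M\to0$ with $P_N$ of finite rank. It gives a $\tau$-equivariant quasi-isomorphism $Z(P_M,P_M)\to Z(P_{M_n},P_{M_n})$. So it suffices to prove (β) for $M$.

Each $T[p]$ is finite, by the exact sequence $M_n[p]\to M[p]\to N/p$. Hence each primary component of $T$ is a finite direct sum of cyclic groups and Prüfer groups [Fu, §25]. Since $T$ is infinite, it has a direct summand $U$ of one of two kinds:

* (i) $U=\mathbb Z/p^\infty$, with $p\in\Pi$;
* (ii) $U=\bigoplus_{p\in\Pi'}\mathbb Z/p^{e_p}$, with $\Pi'\subset\Pi$ infinite and $1\le e_p<\infty$.

*Step 2. Reduction to $U$.*

Put $E(L)=\operatorname{Ext}^1_R(L,k)$. On $H^2$, the Künneth map for $P_L$ is a natural map
$$
\mu_L\colon E(L)\otimes_kE(L)\to\operatorname{Ext}^1_R(\operatorname{Tor}_1^R(L,L),k).
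$$
On its source, $\tau$ acts as minus the interchange of factors. There are $\tau$-equivariant surjections
$$
H^1Z(P_M,P_M)\twoheadrightarrow\ker\mu_M\twoheadrightarrow\ker\mu_T\twoheadrightarrow\ker\mu_U .
$$
The first comes from the long exact sequence of the cone. The second is onto because $E(M)\to E(T)$ is onto and $\operatorname{Tor}_1^R(T,T)\to\operatorname{Tor}_1^R(M,M)$ is an isomorphism. The third is split.

Since $\mathbb K$ has characteristic zero, eigenvectors of $\tau$ lift along these surjections after tensoring with $\mathbb K$. It therefore suffices to find a nonzero symmetric tensor and a nonzero antisymmetric tensor in $(\ker\mu_U)_{\mathbb K}$.

*Step 3. Identification of $\mu_U$.*

View $U\subset\mathbb Q/R$ as the union of its finite subgroups $\frac1mR/R$. On torsion modules, $\operatorname{Ext}^1_R(-,k)=\operatorname{Hom}_R(-,(k\otimes\mathbb Q)/k)$, and this functor turns colimits into limits. Thus
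$$
E(U)=\Gamma:=\varprojlim_m k/m .
$$
In case (i), $\Gamma$ is the $p$-adic completion of $k$. In case (ii), $\Gamma=\prod_{p\in\Pi'}k/p^{e_p}$.

For a finite cyclic group, $\mu$ is an isomorphism. By naturality, and because Tor commutes with filtered colimits, $\mu_U$ is identified with
$$
\Gamma\otimes_k\Gamma\to\varprojlim_m(k/m\otimes_kk/m)=\Gamma .
$$
This is the multiplication of $\Gamma$.

*Step 4. We have $\dim_{\mathbb K}\Gamma_{\mathbb K}\ge2$.*

In case (ii), a nonzero $a\in k$ is divisible by only finitely many $p\in\Pi$. Otherwise, by comaximality, the ideals $(a/p_1\cdots p_j)$ would form an infinite strictly increasing chain. Split $\Pi'$ into two infinite sets. The corresponding orthogonal idempotents of $\Gamma$ both have zero annihilator in $k$. They are therefore linearly independent in $\Gamma_{\mathbb K}$.

In case (i), $\Gamma$ is flat over $k$ and contains $k$. If the claim fails, then $k\subset\Gamma\subset\mathbb K$. Let $x\in k$, and let $\ell\ne p$ be a prime. By Hensel's lemma, the nonzero element $1+px$ has an $\ell^j$-th root in $\Gamma$ for every $j$. So every homomorphism $\mathbb K^\times\to\mathbb Z$ kills $1+px$.

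If $1+px$ were not a unit of $k$, it would lie in a prime $\mathfrak q$ of height one. The function $a\mapsto\operatorname{length}(k_{\mathfrak q}/a)$ extends to a homomorphism $\mathbb K^\times\to\mathbb Z$, and it would be positive on $1+px$. Hence $1+px$ is always a unit, and $p$ lies in the Jacobson radical of $k$.

The completion $\Gamma$ is then faithfully flat over $k$. If $a/b\in\Gamma$ with $a,b\in k$, then $a\in b\Gamma\cap k=bk$. So $\Gamma=k$, contrary to the assumption that $k$ is not $p$-adically complete.

*Step 5. The two tensors.*

Choose $b\in\Gamma_{\mathbb K}\setminus\mathbb K$, and put $u=b\otimes1-1\otimes b$. Both $u$ and
$$
u^2=b^2\otimes1-2\,b\otimes b+1\otimes b^2
$$
lie in the kernel of multiplication. The tensor $u$ is antisymmetric and nonzero. The tensor $u^2$ is symmetric, and its image in $(\Gamma_{\mathbb K}/\mathbb K)^{\otimes2}$ is $-2\,\bar b\otimes\bar b\ne0$.

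This proves (β) and completes the proof of Theorem A. ∎

## 4. The fundamental group, and proof of Theorem B

In this section $k$ is any nonzero commutative ring. Let $I(G)\subset k[G]$ denote the augmentation ideal.

**Lemma 4.1** (classical; see [Co]). *The ideal $I(G)$ is nilpotent if and only if $G$ is trivial, or $G$ is a finite $p$-group with $p$ nilpotent in $k$.*

*Proof.* Suppose $I(G)$ is nilpotent. The last nonzero power of $I(G)$ consists of $G$-invariant elements, so $G$ is finite. If $G$ has an element of prime order $\ell$, then $t-1$ is nilpotent in $k[t]/(t^\ell-1)$. The residue field at every prime ideal of $k$ then has characteristic $\ell$, so $\ell$ is nilpotent. At most one prime number is nilpotent in a nonzero ring.

Conversely, the augmentation ideal of $\mathbb F_p[G]$ is nilpotent for a finite $p$-group $G$. So some power of $I(G)$ lies in $p\,k[G]$. ∎

### 4.1. Necessity

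The next lemma is a version of Chen's observation that iterated integrals vanish on a power of the augmentation ideal [Ch].

**Lemma 4.2.** *Let $K$ be a finite simplicial set and let $q\colon K\to S^j$ be a map, where $j\ge1$. Suppose $f\in H^0(\operatorname{Map}(K,X);k)$ is in the image of $\psi_K$. Then the linear map $k[\pi_jX]\to k$ given by $g\mapsto f(g\circ q)$ vanishes on a power of $I(\pi_jX)$.*

*Proof.* Write $f=\psi_K[z]$, where the cocycle $z$ lies in the subcomplex $F_N(X)\subset|S^*(X^{K_\bullet})|$ formed by the columns $s\le N$. Choose $m$ larger than the cardinality of $K_s$ for every $s\le N$.

Let $Y$ be a wedge of $m$ copies of $S^j$, and let $e_i\colon Y\to Y$ collapse the $i$-th sphere. These maps are commuting idempotents. So $\varepsilon=\prod_i(1-e_i^*)$ is an idempotent chain map on $F_N(Y)$.

For $r<m$, each product cell of $Y^r$ involves at most $r$ of the spheres, so it is fixed by some $e_i$. Hence $\varepsilon$ is zero on $H^*(Y^r;k)$. The summand $\varepsilon F_N(Y)$ therefore has acyclic columns, and so it is acyclic.

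Given $g_1,\dots,g_m\in\pi_jX$, let $g\colon Y\to X$ represent them. Then $\varepsilon g^*z$ is a coboundary. Apply $\psi_K$ and evaluate at the composite of $q$ with the pinch map $S^j\to Y$. This gives
$$
\sum_{A\subset\{1,\dots,m\}}(-1)^{m-|A|}\,f\Big(\big(\textstyle\prod_{i\in A}g_i\big)\circ q\Big)=0,
$$
with products taken in increasing order. So the linear map kills $(g_1-1)\cdots(g_m-1)$. These products span $I(\pi_jX)^m$. ∎

**Corollary 4.3.** *If $X$ is connected and $\psi_{\mathbb T^n}$ is onto on $H^0$, then (Nil$_n$) holds.*

*Proof.* For $1\le j\le n$, let $q$ be the projection $\mathbb T^n\to\mathbb T^j$ followed by the collapse of the $(j-1)$-skeleton $A$ of $\mathbb T^j$. The projection has a section. The standard splitting of $\Sigma\mathbb T^j$ into spheres shows that $\Sigma A\to\Sigma\mathbb T^j$ has a homotopy retraction. By the Puppe sequence, for $g\in\pi_jX$ the map $g\circ q$ is null-homotopic only if $g=1$.

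Apply Lemma 4.2 to the indicator function $f$ of the null-homotopic maps. It shows that the coefficient of $1$ vanishes on $I(\pi_jX)^m$ for some $m$. This ideal is stable under translation by $\pi_jX$, so it is zero. Now apply Lemma 4.1. ∎

### 4.2. Sufficiency

Call a coaugmented cosimplicial space $V^{-1}\to V^\bullet$ *exact* if $|S^*(V^\bullet;N)|\to S^*(V^{-1};N)$ is a quasi-isomorphism for every $k$-module $N$.

The basic example is attached to a map $f\colon Y\to B$:
$$
V^s(f)=Y\times B^{s+1},\qquad s\ge-1. \tag{4.1}
$$
The coface $\delta^0$ inserts $f(y)$ after $y$, and the other cofaces repeat a $B$-coordinate. The codegeneracies omit a $B$-coordinate other than the last. Omitting the last coordinate is an extra codegeneracy, so $V^\bullet(f)$ is exact.

The following lemma is a form of Dwyer's dévissage [Dw].

**Lemma 4.4.** *Let $B$ be connected with $I(\pi_1B)$ nilpotent, and let $E\to B$ be a Serre fibration. If $V^{-1}\to V^\bullet$ is an exact coaugmented cosimplicial space over $B$, then*
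$$
|S^*(V^\bullet\times_BE)|\to S^*(V^{-1}\times_BE)
$$
*is a quasi-isomorphism.*

*Proof.* Every local system $\mathcal L$ of $k$-modules on $B$ has a finite filtration with constant quotients, given by the powers of $I(\pi_1B)$. Hence $|S^*(V^\bullet;\mathcal L)|\to S^*(V^{-1};\mathcal L)$ is a quasi-isomorphism.

For a space $V$ over $B$, Dress's construction [Dr] gives a first-quadrant double complex that is natural in $V$. Its total complex is naturally quasi-isomorphic to $S^*(V\times_BE)$. Its $t$-th cohomology in the fibre direction is the singular cochain complex of $V$ with coefficients in $\mathcal H^t$, the local system on $B$ formed by the cohomology of the fibres.

Filter this double complex by canonical truncations in the fibre direction. The filtration is natural, increasing and exhaustive, and it starts at $t=0$. Its $t$-th quotient is naturally quasi-isomorphic to $S^*(V;\mathcal H^t)[-t]$.

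By the first paragraph, the map in question is a quasi-isomorphism on each quotient, hence on each stage of the filtration. Direct sum totalization and cohomology commute with increasing unions, so the lemma follows. ∎

**Proposition 4.5.** *For any connected $X$ and any $k$, the following are equivalent: $\psi_{S^1}$ is a quasi-isomorphism; $\psi_{S^1}$ is onto on $H^0$; (Nil$_1$) holds.*

*Proof.* By Corollary 4.3, it remains to show that (Nil$_1$) is sufficient.

Map $V^s=V^s(\mathrm{id}_X)=X^{s+2}$ to $B=X\times X$ by the first and last coordinates. Let $E=X^{[0,1]}\to B$ be the endpoint fibration, and put $E^s=V^s\times_BE$. Then $E^{-1}=LX$. By Lemmas 4.1 and 4.4, the map from the constant cosimplicial space $LX$ to $E^\bullet$ induces a quasi-isomorphism on $|S^*(-)|$.

Constant paths give a cosimplicial map $\operatorname{Map}(S^1_\bullet,X)=V^\bullet\times_BX\to E^\bullet$. It is a levelwise homotopy equivalence, so it also induces a quasi-isomorphism on $|S^*(-)|$.

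The space $\operatorname{Tot}E^\bullet$ consists of pairs of paths with the same endpoints. On totalizations, our two maps are the inclusions of $LX$ as the pairs in which one or the other path is constant. Both are homotopy equivalences, since they are induced by collapsing half of a circle.

The map $\psi$ is natural, and it is a quasi-isomorphism for constant cosimplicial spaces. It is therefore a quasi-isomorphism for $E^\bullet$, and then for $\operatorname{Map}(S^1_\bullet,X)$. ∎

**Proof of Theorem B.** If (Fin) and (Nil$_1$) hold, then $|\kappa|$ and $\psi_{S^1}$ are quasi-isomorphisms, by Theorem A and Proposition 4.5.

Conversely, suppose $J$ is an isomorphism. Then $\psi_{S^1}$ is onto on $H^0$. By Proposition 4.5, (Nil$_1$) holds and $\psi_{S^1}$ is a quasi-isomorphism. So $|\kappa|$ is a quasi-isomorphism, and Theorem A gives (Fin).

Homotopy fixed points for $SO(2)$ preserve quasi-isomorphisms. They also detect them, by the natural Gysin triangle $M^{hSO(2)}[-2]\to M^{hSO(2)}\to M$. This proves the statement about $J^{SO(2)}$.

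If the integral homology groups of $X$ are finitely generated, then $\kappa$ is an equivalence over any ring, as noted after (3.1). In that case Proposition 4.5 gives the result directly. ∎

Combining Proposition 4.5 with Lemma 3.1 and §3.3 also locates the first failure.

**Corollary 4.6.** *Let $k$ be a field, and let $X$ be connected and satisfy (Nil$_1$). Suppose $H_n(X;k)$ is the first infinite-dimensional homology group. Then the cone of the Jones map has its first nonzero cohomology in degree exactly $2n-2$. In particular, $J$ is an isomorphism in degrees below $2n-2$.*

## 5. Proof of Theorem C

We work in the derived ∞-category of $k$. Under either set of hypotheses, $S^*(X)$ is K-flat, so its ordinary tensor powers are also its derived ones.

For a finite set $S$, the map $J_S$ is the Künneth map $S^*(X)^{\otimes S}\to S^*(X^S)$. The functor $K\mapsto K\otimes S^*(X)$ preserves geometric realizations, and these are computed on underlying complexes. So for a finite simplicial set $K$, the map $J_K$ factors as
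$$
\big|(C^\vee)^{\otimes K_\bullet}\big|\to\big|(C^{\otimes K_\bullet})^\vee\big|\simeq\big|S^*(X^{K_\bullet})\big|\xrightarrow{\ \psi_K\ }S^*(\operatorname{Map}(K,X)). \tag{5.1}
$$
For the standard simplicial circle, the first arrow depends only on the underlying coassociative coalgebra of $C$, and it is $|\iota|$.

**1⇒2** is immediate.

**2⇒3.** By (5.1), $\psi_{\mathbb T^n}$ is onto on $H^0$. So (Nil$_n$) holds, by Corollary 4.3. The circle is a retract of $\mathbb T^n$, so $J_{S^1}$ is an equivalence. By Proposition 4.5 and (5.1), $|\iota|$ is an equivalence. For Noetherian $k$, Theorem A now gives (Fin).

**3⇒1.** We use induction on the dimension of $K$ and then on its number of top-dimensional cells. For finite sets, the claim follows from Theorem A or from the remark after (3.1).

Let $K=K'\cup_{S^{j-1}}D^j$, where $1\le j=\dim K\le n$. Then $K$ is the homotopy colimit of the bar construction
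$$
[s]\longmapsto K'\sqcup(S^{j-1})^{\sqcup s}\sqcup D^j .
$$
After contracting $D^j$, the inductive hypothesis applies to every term. Put
$$
Y=\operatorname{Map}(K',X),\qquad B=\operatorname{Map}(S^{j-1},X),\qquad E=\operatorname{Map}(D^j,X),
$$
and let $f\colon Y\to B$ be induced by the attaching map. Then $J_K$ is identified with
$$
|S^*(Y\times B^\bullet\times E)|\to S^*(Y\times_BE). \tag{5.2}
$$

The fibration $E\to B$ lands in the component $B_0$ of the constant maps. The group $\pi_1B_0$ is $\pi_1X\times\pi_1X$ if $j=1$, and it is $\pi_jX\rtimes\pi_1X$ if $j\ge2$. So $I(\pi_1B_0)$ is nilpotent.

Regard $V^\bullet(f)$ from (4.1) as lying over $B$ through its last coordinate, and through $f$ in degree $-1$. Its augmented cochain complex is the product of the part over $B_0$ and the part over the other components. Hence the part over $B_0$ is exact. Lemma 4.4, applied to this part and to $E\to B_0$, shows that (5.2) is a quasi-isomorphism. ∎

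## 6. Examples

**6.1. A finite fundamental group is not enough.** The space $\mathbb{RP}^3=SO(3)$ is nilpotent, of finite type, and has finite $\pi_1$. Its rational cochain algebra is quasi-isomorphic to that of $S^3$, so $HH_0=\mathbb Q$. But $H^0(L\mathbb{RP}^3;\mathbb Q)=\mathbb Q^2$. Thus the statement quoted from [AF] in [U] does not hold for all rings. By Theorem B, the Jones map for $\mathbb{RP}^3$ is an isomorphism exactly when $2$ is nilpotent in $k$.

**6.2. Finite type homology is not necessary.** Let $k=\mathbb Z_p$ and $X=K(\mathbb Z/p^\infty,2)$. Then $H_2(X;k)=\mathbb Z/p^\infty$, so the theorem of [U] does not apply. The mod $p$ homology of $X$ is that of $K(\mathbb Z,3)$, so (Fin) holds by the argument for complete rings in §3.4. Hence $\kappa$ is an equivalence, and both Jones maps are isomorphisms.

**6.3. Integer coefficients.** Take $k=\mathbb Z$. Section 3.5 shows that the integral homology groups must then be finitely generated. So for a connected space $X$, the integral Jones map is an isomorphism if and only if $X$ is simply connected and every $H_i(X;\mathbb Z)$ is finitely generated.

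**6.4. The Noetherian hypothesis is needed.** Let $k$ be the ring of eventually constant sequences in $\mathbb Q_p$ whose eventual value lies in $\mathbb Z_p$. Its finitely generated ideals are principal, and the annihilator of each element is generated by an idempotent. So $k$ is coherent, and products of copies of $k$ are flat.

Let $\mathfrak e=\bigoplus\mathbb Q_p$ be the ideal of eventually zero sequences. It is projective, multiplication $\mathfrak e\otimes_k\mathfrak e\to\mathfrak e$ is an isomorphism, and $k/\mathfrak e=\mathbb Z_p$. Since $R\operatorname{Hom}_{\mathbb Z}(\mathbb Q,\mathbb Z_p)=0$, we have $R\operatorname{Hom}_{\mathbb Z}(\mathbb Q,k)\simeq\mathfrak e$.

Let $X$ be the rational $3$-sphere. Up to shift, each nontrivial summand of each Künneth map is a multiplication isomorphism $\mathfrak e^{\otimes r}\to\mathfrak e$. So $\kappa$ is an equivalence, and $J$ is an isomorphism by Proposition 4.5. Yet $H^3(X;k)=\mathfrak e$ is not finitely generated.
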